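\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}

\begin{document}
\title[Singular drift and gradient noise without curvature conditions]{Stochastic evolution equations with singular drift and gradient noise: ellipticity of the noise in place of curvature}
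\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider equations of $p$-Laplace and total variation type on the torus with gradient Stratonovich noise. The noise may be compressible, and the coefficient $a$ of the drift may be measurable and degenerate. Time-continuous solutions in the sense of stochastic variational inequalities always exist. They are unique as soon as $a$ is Lipschitz near the set where the noise fails to be elliptic. In particular, elliptic noise gives uniqueness for every bounded measurable $a$, and even for every convex energy of at most quadratic growth. No curvature or commutation condition is needed. The Lipschitz condition is optimal: for every weaker modulus of continuity we construct an equation with infinitely many solutions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:spde}
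dX_t\in\div(a^*\phi(a\nabla X_t))\,dt+\langle b\nabla X_t,\circ\,dW_t\rangle,\qquad X_0=x,
\end{equation}
on $\T^d=\R^d/\Z^d$. Here $W$ is a Wiener process in $\R^N$, the fields $a$ and $b$ take values in $\R^{d\times d}$ and $\R^{N\times d}$, and $\phi=\partial\psi$ for a convex function $\psi$. The choice $\psi=|\cdot|^p/p$ gives an anisotropic singular $p$-Laplace equation for $1<p<2$ and a total variation flow for $p=1$.

Nonlinear diffusion with gradient noise was studied in \cite{BBHT,BBT}. For drifts of linear growth one works with stochastic variational inequalities (SVI), see \cite{BR,GR,GT}. The total variation flow with gradient noise was solved in \cite{CT,MR}, for vector fields which commute with each other and with the Laplacian. The survey \cite{CGT} describes the state of the subject. The closest earlier result is due to T\"olle \cite[Theorem 4.1]{T}. It gives a unique time-continuous SVI-solution of \eqref{eq:spde} for $a,b\in C^2$ under five hypotheses:
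\begin{itemize}
\item[(N)] $\psi=\vartheta(|\cdot|)$, where $\vartheta\ge0$ is convex, continuous and unbounded, $\vartheta(0)=0$, $\vartheta(r)\le C(1+r^2)$ and $\vartheta(2r)\le C\vartheta(r)$;
\item[(E)] $|a(\xi)\zeta|^2\ge\kappa|\zeta|^2$ for some $\kappa>0$;
\item[(D)] the rows $b_i$ of $b$ are divergence-free;
\item[(BE)] $\div(a^*a\nabla)$ satisfies a Bakry--\'Emery curvature bound;
\item[(R)] a commutation relation, which says that each $b_i$ is a Killing field of $(a^*a)^{-1}$.
\end{itemize}

We determine how much of this is needed. Let $b\in W^{2,\infty}$, let $a$ be bounded and measurable, and let $\psi$ be convex with at most quadratic growth. Theorem \ref{thm:main} shows that existence and stability require nothing more. It also shows that uniqueness holds if $a$ is Lipschitz in a neighbourhood of
\[
\Ncal_b:=\{\xi\in\T^d:\operatorname{rank}b(\xi)<d\}.
\]
Thus, for the coefficients of \cite{T}, only the growth bound in (N) remains. At the other extreme, if $\Ncal_b=\emptyset$ then $a$ needs neither regularity nor ellipticity. Under (N) and (E) we obtain uniqueness for every $b\in W^{2,\infty}$, provided that $a$ is continuous or $\psi$ is superlinear.

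One might hope that uniqueness holds with no condition on $a$ at all. Theorem \ref{thm:sharp} disproves this. The Lipschitz condition cannot be relaxed to any weaker modulus of continuity, even if $\Ncal_b$ consists of two hyperplanes and $a$ is smooth elsewhere. Moreover, for the total variation flow, (E) alone does not suffice. We make no claim that the regularity of $b$ or the growth bound is optimal.

In \cite{T}, curvature is used to show that a resolvent $J_\delta$ does not increase the energy. For measurable $a$ there is no such estimate. Our main observation is that the noise supplies one \emph{along solutions}. Where $b$ is elliptic, $J_\delta X_t$ is close in $H^1$ to a conditional expectation of the future of $X$ (Lemma \ref{lem:future}), and conditional expectations decrease every convex energy.

The remaining tools are adaptations of known ones. Testing two solutions with a regularization of their midpoint is classical for evolution variational inequalities \cite{Br,LT}. The cancellation in Lemma \ref{lem:comm}(iv) is that of Krylov and Rozovskii \cite{KR}, see also \cite{GGK}. Lemma \ref{lem:comm}(iii) is a resolvent form of Friedrichs' lemma \cite{F}, in the spirit of \cite{AT}. The counterexamples rest on a Lavrentiev gap, a source of non-uniqueness familiar from Zhikov's work \cite{Zh}.

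\subsection*{Notation}
Let $H=L^2(\T^d)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Let $S=H^1(\T^d)$ and $H^k=H^k(\T^d)$. We write $\langle\cdot,\cdot\rangle$ both for the Euclidean product and for the duality of $S^*$ and $S$. The Wiener process $(W_t)_{t\ge0}$ is given on a stochastic basis $(\Omega,\Fcal,(\Fcal_t),\mathbb P)$ satisfying the usual conditions, and $T>0$ is fixed. For a Hilbert space $E$, the space $\LL(E)$ consists of the progressively measurable elements of $L^2([0,T]\times\Omega;E)$. A family of operators $T_\delta:E\to E'$, $0<\delta\le1$, is called \emph{negligible} if it is uniformly bounded and tends strongly to $0$ as $\delta\to0$. By dominated convergence it is then also negligible from $\LL(E)$ to $\LL(E')$.

\subsection*{Organization of the paper}
Section \ref{sec:hyp} contains the hypotheses and the commutator estimates, and Section \ref{sec:svi} the notion of solution. The main theorem is stated and proved in Section \ref{sec:main}. The counterexamples are in Section \ref{sec:sharp}. Appendix \ref{app:var} states the result on variational SPDEs that we use, and Appendix \ref{app:U} contains one postponed proof.

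\section{Main hypotheses}\label{sec:hyp}

\subsection{The nonlinearity}

\begin{assumption}\label{ass:psi}
We have $a\in L^\infty(\T^d;\R^{d\times d})$. The function $\psi:\R^d\to[0,\infty)$ is convex, $\psi(0)=0$, and $\psi(\zeta)\le C(1+|\zeta|^2)$.
\end{assumption}

Put $\tilde\Psi(u)=\int_{\T^d}\psi(a\nabla u)\,d\xi$ for $u\in S$, and $\tilde\Psi=\infty$ on $H\setminus S$. As in \cite{T}, the drift is $-\partial\Psi$, where $\Psi$ is the lower semicontinuous (l.s.c.) envelope of $\tilde\Psi$ in $H$. Convexity gives $\psi(\zeta)\le C(|\zeta|+|\zeta|^2)$. Hence
\begin{equation}\label{eq:Psi}
\Psi:H\to[0,\infty]\text{ is convex and l.s.c.,}\qquad\Psi(u)\le C(\|u\|_S+\|u\|_S^2)\quad(u\in S).
\end{equation}
The functional $v\mapsto\E\int_0^T\Psi(v)\,dt$ is convex and locally bounded on $\LL(S)$, so it is continuous there.

\subsection{The noise}

\begin{assumption}\label{ass:b}
We have $b\in W^{2,\infty}(\T^d;\R^{N\times d})$.
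\end{assumption}

Let $B_iu=\langle b_i,\nabla u\rangle$ and $B=(B_1,\dots,B_N):S\to H^{\oplus N}$, with adjoint $B^*:H^{\oplus N}\to S^*$. Let $L^b=-B^*B=\div(b^*b\nabla)$. The It\^o--Stratonovich correction is
\[
A:=\tfrac12\sum_iB_i^2=\tfrac12L^b-\langle c,\nabla\rangle,\qquad c:=\tfrac12\sum_i(\div b_i)\,b_i\in W^{1,\infty}.
\]
Set $\lambda:=\|(\div c)^+\|_\infty$. Under (D) we have $A=\frac12L^b$ and $\lambda=0$. In general,
\begin{equation}\label{eq:L2}
2\langle Au,u\rangle+\|Bu\|^2=(u\div c,u)\le\lambda\|u\|^2,\qquad u\in S.
\end{equation}
The It\^o form of \eqref{eq:spde} is
\begin{equation}\label{eq:ito}
dX_t\in(AX_t-\partial\Psi(X_t))\,dt+BX_t\,dW_t,\qquad X_0=x.
\end{equation}
Assumptions \ref{ass:psi} and \ref{ass:b} are in force throughout.

\subsection{Conditions for uniqueness}
We shall need one of the following conditions.
\begin{itemize}
\item[(L)] $a$ is Lipschitz on an open set containing $\Ncal_b$.
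\item[(U)] (N) and (E) hold, and either $a$ is continuous or $\vartheta(r)/r\to\infty$ as $r\to\infty$.
\end{itemize}
For instance, (L) holds for every $b$ in the Grushin case $a=\operatorname{diag}(1,\sin2\pi\xi_1)$. It also holds if $b$ is a nonzero multiple of the identity, however small, and $a$ is the indicator function of any measurable set.

\subsection{Commutator estimates}
For a symmetric matrix field $g$ put $\Ecal_g(u,v)=\int\langle g\nabla u,\nabla v\rangle\,d\xi$. For a vector field $\alpha$ put $\partial_\alpha=\langle\alpha,\nabla\rangle$. If $g$ and $\alpha$ are Lipschitz, the formula $\nabla\partial_\alpha u=\partial_\alpha\nabla u+(D\alpha)^*\nabla u$ and an integration by parts give, for $u,v\in H^2$,
\begin{equation}\label{eq:lie}
\Ecal_g(\partial_\alpha u,v)+\Ecal_g(u,\partial_\alpha v)=\Ecal_{g^\alpha}(u,v),\qquad g^\alpha:=(D\alpha)g+g(D\alpha)^*-\sum_k\partial_k(\alpha_kg).
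\end{equation}
Under (D), condition (R) is the identity $(a^*a)^{b_i}=0$. We shall only use bounds on such fields.

Call $g$ \emph{admissible} if $g\in W^{2,\infty}$ is symmetric and positive definite at every point. Then $L:=\div(g\nabla)$ is self-adjoint in $H$ with domain $H^2$. Its resolvent $J_\delta:=(1-\delta L)^{-1}$ is symmetric and positivity preserving, and $J_\delta1=1$. Once $g$ is chosen, we use the equivalent norm $\|u\|_S^2=\|u\|^2+\Ecal_g(u,u)$.

\begin{lem}\label{lem:comm}
Let $g$ be admissible.
\begin{enumerate}
\item[(i)] The families $1-J_\delta:H\to H$, $\sqrt\delta J_\delta:H\to S$ and $\delta J_\delta:S^*\to S$ are negligible.
\item[(ii)] For smooth $\rho$, the family $\rho J_\delta-J_\delta\rho:H\to S$ is negligible.
\item[(iii)] For Lipschitz $\alpha$, the operators $\partial_\alpha J_\delta-J_\delta\partial_\alpha$ extend from $S$ to a negligible family $H\to H$.
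\item[(iv)] For $u\in H^2$ we have $-2(Au,Lu)+\sum_i\Ecal_g(B_iu,B_iu)\le C\|u\|_S^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) follows from the spectral theorem.

(ii) We have $\rho J_\delta-J_\delta\rho=-\delta J_\delta[L,\rho]J_\delta$. The operator $[L,\rho]w=2\div(wg\nabla\rho)-wL\rho$ is bounded from $H$ to $S^*$. Now apply (i).

(iii) Let $v\in S$ and $w\in H$, and put $u=J_\delta v$, $y=J_\delta w$. Then
\begin{align*}
(\partial_\alpha J_\delta v,w)&=(\partial_\alpha u,y)+\delta\Ecal_g(\partial_\alpha u,y),\\
-(J_\delta\partial_\alpha v,w)&=(u,\partial_\alpha y)+\delta\Ecal_g(u,\partial_\alpha y)+(v,y\div\alpha).
\end{align*}
By \eqref{eq:lie} the sum equals $\delta\Ecal_{g^\alpha}(u,y)+(v-u,y\div\alpha)$. Hence
\[
\|\partial_\alpha J_\delta v-J_\delta\partial_\alpha v\|\le C\bigl(\sqrt\delta\|J_\delta v\|_S+\|v-J_\delta v\|\bigr),
\]
and (i) applies.

(iv) By density we may take $u$ smooth. The field $g^{b_i}$ is Lipschitz, so we can use \eqref{eq:lie} twice:
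\[
\Ecal_g(B_i^2u,u)+\Ecal_g(B_iu,B_iu)=\Ecal_{g^{b_i}}(B_iu,u)=\tfrac12\Ecal_{(g^{b_i})^{b_i}}(u,u).
\]
The field $(g^{b_i})^{b_i}$ is bounded. Sum over $i$.
\end{proof}

\section{Stochastic variational inequalities (SVI)}\label{sec:svi}

Suppose that $Y\in\LL(S)$ and $Y_0\in L^2(\Omega,\Fcal_0;H)$ satisfy
\begin{equation}\label{eq:test}
dY=(AY+F-B^*R)\,dt+(BY+R)\,dW
\end{equation}
with $F\in\LL(S^*)$ and $R\in\LL(H^{\oplus N})$. It\^o's formula and \eqref{eq:L2} give
\begin{equation}\label{eq:I}
e^{-\lambda t}\E\|Y_t\|^2\le\E\|Y_0\|^2+\E\int_0^te^{-\lambda s}\bigl[2\langle F,Y\rangle+\|R\|^2\bigr]\,ds.
\end{equation}
A \emph{test process} is a process $Z$ of the form \eqref{eq:test} with $F\in\LL(H)$. It is \emph{basic} if $Z\in\LL(H^2)$, $Z_0\in L^2(\Omega;S)$, and either $R=0$ or $R=-BZ$. Given $x\in L^2(\Omega,\Fcal_0;H)$, put
\[
\Dcal_t(X,Z):=\E\|x-Z_0\|^2+\E\int_0^te^{-\lambda s}\bigl[2\Psi(Z)-2\Psi(X)-2(F,X-Z)+\|R\|^2\bigr]\,ds.
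\]

\begin{defn}\label{def:svi}
A process $X\in\LL(H)$ with $\E\int_0^T\Psi(X)\,dt<\infty$ is an \emph{SVI-solution} of \eqref{eq:ito} if, for every test process $Z$,
\begin{equation}\label{eq:svi}
e^{-\lambda t}\E\|X_t-Z_t\|^2\le\Dcal_t(X,Z)\qquad\text{for a.e. }t\in[0,T].
\end{equation}
It is a \emph{wide-sense solution} if this holds for all basic test processes. It is \emph{time-continuous} if $X\in C([0,T];L^2(\Omega;H))$.
\end{defn}

Since $\Dcal_t$ is concave in $X$, both kinds of solutions form convex sets.

\begin{rem}\label{rem:compare}
Under (D), the notion of \cite[Definition 3.2]{T} lies between these two. The test elements there satisfy $dZ=(G+\frac12P^*L^bPZ)\,dt+BPZ\,dW$, where $P$ is a bounded operator preserving $D(L^b)$. They are test processes with
\[
R=B(P-1)Z,\qquad F=G+\tfrac12(P^*L^bP-2L^bP+L^b)Z.
\]
Here $2(F-G,Z)=-\|R\|^2$, so that
\[
-2(F,X-Z)+\|R\|^2=-2(G,X-Z)-(L^bPZ,PX-X)-(X,L^b(Z-PZ)).
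\]
Thus \eqref{eq:svi} is exactly the inequality of \cite{T}. Basic test processes are test elements with $P=1$ or $P=0$, and $Z=0$ gives the energy bound required in \cite{T}.\footnote{We read that bound as $\E\|X_t\|^2+2\E\int_0^t\Psi(X)\,ds\le\E\|x\|^2$ for a.e.\ $t$. As printed, it adds the supremum in time to the integral up to $T$, which would force $\Psi(X)=0$.} All results below therefore hold for the notion of \cite{T} as well.
\end{rem}

\section{The main result and its proof}\label{sec:main}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:psi} and \ref{ass:b} hold.
\begin{enumerate}
\item[(i)] To every $x\in L^2(\Omega,\Fcal_0;H)$ one can assign an adapted time-continuous SVI-solution $X^x$ of \eqref{eq:ito}, in such a way that
\begin{equation}\label{eq:contr}
\E\|X^x_t-X^y_t\|^2\le e^{\lambda t}\,\E\|x-y\|^2,\qquad t\in[0,T].
\end{equation}
\item[(ii)] If (L) or (U) holds, then $X^x$ is the only wide-sense solution with initial datum $x$. Moreover, the solutions of \eqref{eq:approx} below converge to $X^x$ in $L^2(\Omega;H)$ at every time as $\eps\to0$.
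\item[(iii)] If $\Ncal_b=\emptyset$, then (i) and (ii) hold for every functional $\Psi$ satisfying \eqref{eq:Psi}, local or not.
\end{enumerate}
\end{thm}

\subsection{The approximating equation and a priori estimates}
For $0<\eps\le1$ let
\[
\Psi_\eps(u)=\min_{v\in S}\Bigl\{\Psi(v)+\frac1{2\eps}\|u-v\|_S^2\Bigr\},\qquad u\in S,
\]
with the standard norm of $S$. Let $p_\eps(u)$ be the minimizer. Then $\Psi_\eps$ is convex and $0\le\Psi_\eps\le\Psi$. The map $p_\eps:S\to S$ and the derivative $\Psi_\eps':S\to S^*$ are Lipschitz. By \eqref{eq:L2} and Theorem \ref{thm:var}, the equation
\begin{equation}\label{eq:approx}
dX^\eps=(AX^\eps+\eps\Delta X^\eps-\eta^\eps)\,dt+BX^\eps\,dW,\qquad\eta^\eps=\Psi_\eps'(X^\eps),\quad X^\eps_0=x,
\end{equation}
has a unique solution in $\LL(S)$. By \eqref{eq:I} and monotonicity, these solutions satisfy \eqref{eq:contr}, and
\begin{equation}\label{eq:energy}
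e^{-\lambda t}\E\|X^\eps_t\|^2+2\E\int_0^te^{-\lambda s}\bigl[\eps\|\nabla X^\eps\|^2+\langle\eta^\eps,X^\eps\rangle\bigr]\,ds\le\E\|x\|^2.
\end{equation}
Note that $\langle\eta^\eps,X^\eps\rangle\ge\Psi_\eps(X^\eps)$. Also $\langle\eta^\eps,v\rangle\le\langle\eta^\eps,X^\eps\rangle+\Psi(v)$ for all $v\in S$, so \eqref{eq:Psi} gives $\|\eta^\eps\|_{S^*}^2\le C(1+\langle\eta^\eps,X^\eps\rangle)$. Hence $\eta^\eps$ is bounded in $\LL(S^*)$. Since $A$, $\Delta$ and $B_i$ are bounded from $H$ to $H^{-2}$, we obtain, uniformly in $\eps$,
\begin{equation}\label{eq:equi}
\E\|X^\eps_t-X^\eps_s\|_{H^{-2}}^2\le C|t-s|,\qquad\|X^\eps-p_\eps(X^\eps)\|_{\LL(S)}^2\le C\eps.
\end{equation}

\subsection{Existence of solutions}
Fix an ultrafilter $\Ucal$ on $(0,1]$ converging to $0$, the same for all $x$. Let $X_t=X^x_t$ be the weak limit of $X^\eps_t$ in $L^2(\Omega;H)$ along $\Ucal$. Then \eqref{eq:contr} holds.

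By \eqref{eq:energy} and \eqref{eq:equi}, the functions $t\mapsto\E(X^\eps_t,\zeta)$ are equicontinuous for each $\zeta\in L^2(\Omega;H)$. So $X$ is weakly continuous, and $X^\eps$ and $p_\eps(X^\eps)$ converge to $X$ weakly in $\LL(H)$. Since $\Psi_\eps\ge\Psi\circ p_\eps$, weak lower semicontinuity yields
\[
\E\int_0^te^{-\lambda s}\Psi(X)\,ds\le\lim_\Ucal\E\int_0^te^{-\lambda s}\Psi_\eps(X^\eps)\,ds<\infty.
\]
Let $Z$ be a test process and apply \eqref{eq:I} to $X^\eps-Z$. We have
\[
2\langle\eps\Delta X^\eps-\eta^\eps,X^\eps-Z\rangle\le\tfrac\eps2\|\nabla Z\|^2+2\Psi(Z)-2\Psi_\eps(X^\eps).
\]
Therefore, for every $t$,
\begin{equation}\label{eq:limit}
\lim_\Ucal e^{-\lambda t}\E\|X^\eps_t-Z_t\|^2\le\Dcal_t(X,Z).
\end{equation}
In particular $X$ is an SVI-solution.

It remains to show that $t\mapsto\E\|X_t\|^2$ is continuous, for then weak continuity implies strong continuity. By \eqref{eq:energy} and the equicontinuity above,
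\[
\E\|X^\eps_h-x\|^2\le(e^{\lambda h}-1)\E\|x\|^2-2\E(X^\eps_h-x,x)\le\ell(h),
\]
where $\ell$ does not depend on $\eps$ and $\ell(h)\to0$ as $h\to0$. By uniqueness, $X^\eps$ is a measurable function of $(x,W)$. The pair $(x,W_{h+\cdot}-W_h)$ has the same law as $(x,W)$. Substituting the former for the latter defines a linear isometry $\Theta_h$ of $L^2(\Omega,\sigma(x,W);H)$ into itself. The processes $X^\eps_{h+t}$ and $\Theta_hX^\eps_t$ both solve \eqref{eq:approx} for the shifted Wiener process, with initial data $X^\eps_h$ and $x$. Hence
\[
\E\|X^\eps_{t+h}-\Theta_hX^\eps_t\|^2\le e^{\lambda T}\ell(h).
\]
This bound passes to the weak limit. As $\Theta_h$ is an isometry, $t\mapsto\|X_t\|_{L^2(\Omega;H)}$ is uniformly continuous. Part (i) is proved, and only \eqref{eq:Psi} was used about $\Psi$.

\subsection{Approximation in energy}
The following statement replaces the curvature condition.

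\begin{prop}\label{prop:AP}
Assume (L) or (U), or the hypothesis of Theorem \ref{thm:main}(iii). Then there is an admissible $g$ such that every wide-sense solution $X$ satisfies
\begin{equation}\label{eq:AP}
\limsup_{\delta\to0}\E\int_0^T\Psi(\theta J_\delta X)\,dt\le\E\int_0^T\Psi(X)\,dt\qquad\text{for all }\theta\in(0,1).
\end{equation}
\end{prop}

We use the time average $\Pi_\delta$ and its adjoint in $\LL(H)$:
\[
(\Pi_\delta v)_t=\frac1{2\delta}\int_0^te^{-\frac{t-s}{2\delta}}v_s\,ds,\qquad(\Pi_\delta^*v)_t=\E\Bigl[\frac1{2\delta}\int_t^Te^{-\frac{s-t}{2\delta}}v_s\,ds\Bigm|\Fcal_t\Bigr].
\]
Both are contractions on each $\LL(E)$, commute with bounded operators acting in space, and tend strongly to the identity. If $\Phi\ge0$ is convex and l.s.c.\ with $\Phi(0)=0$, then Jensen's inequality and Fubini's theorem give
\begin{equation}\label{eq:jensen}
\E\int_0^T\Phi(\Pi_\delta^*v)\,dt\le\E\int_0^T\Phi(v)\,dt.
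\end{equation}

\begin{lem}\label{lem:future}
Let $g$ be admissible and let $\rho$ be smooth, with $g=b^*b$ on $\supp\rho$. If $\Psi$ satisfies \eqref{eq:Psi} and $X$ is a wide-sense solution, then
\[
\rho\,(J_\delta X-\Pi_\delta^*X)\to0\quad\text{in }\LL(S).
\]
\end{lem}

\begin{proof}
Let $\varphi_t=\int_0^t\dot\varphi_s\,ds$ with $\dot\varphi\in\LL(H^2)$, and put $[\varphi]^2=\|\varphi\|_{\LL(S)}^2+\E\|\varphi_T\|^2$. The process $Z_t=e^{\lambda t}\varphi_t$ is a basic test process with
\[
R=-BZ,\qquad F=\dot Z+\tfrac12L^bZ+\langle c,\nabla Z\rangle.
\]
The function $t\mapsto\Dcal_t(X,Z)$ is continuous, so $\Dcal_T(X,Z)\ge0$. In this inequality the terms involving $\Psi(Z)$, $(F,Z)$ and $\|R\|^2$ are bounded above by $C(1+[\varphi]^2)$. The same holds for the terms of $(F,X)$ which contain at most one space derivative of $\varphi$ and no time derivative. We are left with
\[
\E\int_0^T(\dot\varphi+\tfrac12L^b\varphi,X)\,dt\le C(1+[\varphi]^2),
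\]
where $C$ depends on $x$ and $X$. Replace $\varphi$ by $\rho\varphi$. Since $L^b(\rho\varphi)=\rho L\varphi+[L,\rho]\varphi$ and $[L,\rho]$ has order one, the same bound holds for $\E\int_0^T(\dot\varphi+\frac12L\varphi,\rho X)\,dt$. This expression is linear in $\varphi$, so by scaling it is bounded by $C[\varphi]$. By the Riesz theorem there are $\eta\in\LL(S^*)$ and $\zeta\in L^2(\Omega;H)$ such that
\[
\E\int_0^T(\dot\varphi+\tfrac12L\varphi,\rho X)\,dt=\E\int_0^T\langle\eta,\varphi\rangle\,dt+\E(\zeta,\varphi_T)
\]
for all such $\varphi$.

Given $v\in\LL(H)$, take $\varphi=2\delta J_\delta\Pi_\delta v$. Then $\dot\varphi=J_\delta(v-\Pi_\delta v)$ and $\frac12L\varphi=(J_\delta-1)\Pi_\delta v$. Thus $\dot\varphi+\frac12L\varphi=J_\delta v-\Pi_\delta v$. As $v$ is arbitrary,
\[
J_\delta(\rho X)-\rho\,\Pi_\delta^*X=2\Pi_\delta^*(\delta J_\delta\eta)+e^{-\frac{T-t}{2\delta}}\,\E[J_\delta\zeta\mid\Fcal_t].
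\]
The norm of the right side in $\LL(S)$ is at most
\[
2\|\delta J_\delta\eta\|_{\LL(S)}+\|\sqrt\delta J_\delta\zeta\|_{L^2(\Omega;S)}.
\]
This tends to $0$ by Lemma \ref{lem:comm}(i). Lemma \ref{lem:comm}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AP}]
The case (U) is treated in Appendix \ref{app:U}. Assume (L), with open set $O\supset\Ncal_b$. The set $\Ncal_b$ is compact. Choose smooth $\chi_0,\chi,\chi_1:\T^d\to[0,1]$ supported in $O$, such that $\chi_0=1$ on $\Ncal_b$, $\chi=1$ near $\supp\chi_0$, and $\chi_1=1$ on $\supp\chi$. Put
\[
g=b^*b+\chi_0I,\qquad\rho=1-\chi,\qquad\tilde a=\chi_1a,\qquad K_\delta=\chi J_\delta+\rho\,\Pi_\delta^*.
\]
Then $g$ is admissible and equals $b^*b$ on $\supp\rho$. The field $\tilde a$ is Lipschitz on $\T^d$, and $\psi(\tilde a\zeta)\le\psi(a\zeta)$ by convexity. For $v\in\LL(S)$ we have
\begin{gather*}
a\nabla K_\delta v=\chi J_\delta(\tilde a\nabla v)+\rho\,\Pi_\delta^*(a\nabla v)+r_\delta v,\\
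r_\delta v:=\chi\bigl(\tilde a\nabla J_\delta v-J_\delta(\tilde a\nabla v)\bigr)+(J_\delta v-\Pi_\delta^*v)\,a\nabla\chi.
\end{gather*}
By Lemma \ref{lem:comm}(iii), $r_\delta$ extends to a negligible family $\LL(H)\to\LL(H^{\oplus d})$. Convexity, and Jensen's inequality for the Markov operator $J_\delta$, give
\[
\psi(\theta a\nabla K_\delta v)\le\chi J_\delta[\psi(a\nabla v)]+\rho\,\psi(\Pi_\delta^*(a\nabla v))+\psi\bigl(\tfrac\theta{1-\theta}r_\delta v\bigr).
\]
We integrate, and use \eqref{eq:jensen} with $\Phi(w)=\int\rho\,\psi(w)\,d\xi$. Since $J_\delta\chi+\rho\le1+\delta\|L\chi\|_\infty$, we get
\begin{equation}\label{eq:K}
\E\int_0^T\Psi(\theta K_\delta v)\,dt\le(1+C\delta)\,\E\int_0^T\tilde\Psi(v)\,dt+C_\theta\bigl(\|r_\delta v\|_{\LL}+\|r_\delta v\|_{\LL}^2\bigr).
\end{equation}

To apply this to $X$, let $(u_k)$ be dense in $S$, and recall that $\tilde\Psi$ is continuous on $S$. At each $(t,\omega)$ with $\Psi(X)<\infty$, let $k$ be the least index such that $\|u_k-X\|\le1/n$ and $\tilde\Psi(u_k)\le\Psi(X)+1/n$. Put $v_n=u_k$ if $k\le k_n$, and $v_n=0$ otherwise. If $k_n$ grows fast enough, then $v_n\in\LL(S)$, $v_n\to X$ in $\LL(H)$ and $\tilde\Psi(v_n)\le\Psi(X)+1/n$. By lower semicontinuity, \eqref{eq:K} holds for $v=X$ with $\Psi$ in place of $\tilde\Psi$. Hence
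\begin{equation}\label{eq:K2}
\limsup_{\delta\to0}\E\int_0^T\Psi(\theta K_\delta X)\,dt\le\E\int_0^T\Psi(X)\,dt.
\end{equation}
In the setting of Theorem \ref{thm:main}(iii) we take instead $g=b^*b$, $\rho=1$ and $K_\delta=\Pi_\delta^*$. Then \eqref{eq:K2} is immediate from \eqref{eq:jensen}.

In both cases Lemma \ref{lem:future} gives $J_\delta X=K_\delta X+e_\delta$ with $e_\delta\to0$ in $\LL(S)$. By convexity,
\[
\Psi(\theta^2J_\delta X)\le\Psi(\theta K_\delta X)+\Psi\bigl(\tfrac{\theta^2}{1-\theta}e_\delta\bigr).
\]
Now \eqref{eq:Psi} and \eqref{eq:K2} yield \eqref{eq:AP} with $\theta^2$ in place of $\theta$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:rec}
Let $g$ be admissible and $x\in L^2(\Omega,\Fcal_0;H)$. Suppose that $M\in\LL(H)$ satisfies $\E\int_0^T\Psi(M)\,dt<\infty$ and \eqref{eq:AP}. Then there is a countable family $\mathcal Z$ of basic test processes such that
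\[
\inf_{Z\in\mathcal Z}\Dcal_t(M,Z)\le0\qquad\text{for every }t\in[0,T].
\]
\end{prop}

\begin{proof}
Fix $\delta$ and put $f=J_\delta M\in\LL(H^2)$. For $0<h\le1$ let $Z=Z^{h,\delta}$ solve
\[
dZ=(AZ+F)\,dt+BZ\,dW,\qquad F=hLZ+h^{-1}(f-Z),\qquad Z_0=J_\delta x.
\]
We work in the Gelfand triple $H^2\subset S\subset H$, where $w\in H$ acts on $v\in H^2$ by $(w,v-Lv)$. By \eqref{eq:L2} and Lemma \ref{lem:comm}(iv), Theorem \ref{thm:var} applies. So $Z\in\LL(H^2)$ is a basic test process with $R=0$.

\emph{Step 1: the limit $h\to0$.} Apply It\^o's formula to $\|Z\|_S^2$ and multiply by $h$. Using $2(f-Z,Z)_S=\|f\|_S^2-\|Z\|_S^2-\|f-Z\|_S^2$, we find
\begin{equation}\label{eq:h}
2\|hLZ\|_{\LL(H)}^2+\|f-Z\|_{\LL(S)}^2+(1-Ch)\|Z\|_{\LL(S)}^2\le\|f\|_{\LL(S)}^2+h\,\E\|Z_0\|_S^2.
\end{equation}
So $Z$ is bounded in $\LL(S)$ as $h\to0$. The equation then shows that $\int_0^\cdot(f-Z)\,ds=O(h)$ in $\LL(S^*)$. Hence $Z\rightharpoonup f$ in $\LL(S)$, and $\liminf\|Z\|_{\LL(S)}\ge\|f\|_{\LL(S)}$. Going back to \eqref{eq:h}, we obtain
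\[
Z\to f\quad\text{in }\LL(S),\qquad hLZ\to0\quad\text{in }\LL(H).
\]

\emph{Step 2: the drift term.} Since $M=f-\delta Lf$,
\[
(f-Z,Z-M)=-\|f-Z\|^2-\delta\Ecal_g(f-Z,f)\le-\delta\Ecal_g(f-Z,Z).
\]
It\^o's formula for $e^{-\lambda t}\Ecal_g(Z,Z)=e^{-\lambda t}(\|Z\|_S^2-\|Z\|^2)$ and Lemma \ref{lem:comm}(iv) give
\[
-\frac2h\,\E\int_0^te^{-\lambda s}\Ecal_g(f-Z,Z)\,ds\le\E\|Z_0\|_S^2+C\|Z\|_{\LL(S)}^2.
\]
Together with Step 1, this shows that
\[
\limsup_{h\to0}\,2\E\int_0^te^{-\lambda s}(F,Z-M)\,ds\le\sigma_\delta:=\delta\,\E\|J_\delta x\|_S^2+C\delta\|J_\delta M\|_{\LL(S)}^2.
\]
The constant $C$ does not depend on $\delta$, so $\sigma_\delta\to0$ by Lemma \ref{lem:comm}(i).

\emph{Step 3: conclusion.} For $\theta\in(0,1)$ we test with $\theta Z$, whose drift term is $\theta F$. We have
\[
(\theta F,\theta Z-M)=\theta(F,Z-M)-\theta(1-\theta)(F,Z),
\]
and $-2\E\int_0^te^{-\lambda s}(F,Z)\,ds\le\E\|x\|^2$ by \eqref{eq:I}. With $w(s)=e^{-\lambda s}1_{[0,t]}(s)$, it follows that
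\begin{align*}
\limsup_{h\to0}\Dcal_t(M,\theta Z)\le{}&\E\|x-\theta J_\delta x\|^2+(1-\theta)\E\|x\|^2+\sigma_\delta\\
&+2\E\int_0^Tw\,[\Psi(\theta J_\delta M)-\Psi(M)]\,ds.
\end{align*}
By \eqref{eq:AP}, and by Fatou's lemma applied to $(1-w)\Psi(\theta J_\delta M)$,
\[
\limsup_{\delta\to0}\E\int_0^Tw\,[\Psi(\theta J_\delta M)-\Psi(M)]\,ds\le\E\int_0^T(1-w)[\Psi(M)-\Psi(\theta M)]\,ds.
\]
By Fatou's lemma again, the upper limit of the right side as $\theta\to1$ is at most $0$. So the family of all $\theta Z^{h,\delta}$ with rational $\theta,h,\delta\in(0,1)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Let $X$ and $Y$ be wide-sense solutions with the same datum. Then $M=(X+Y)/2$ is one too, so Propositions \ref{prop:AP} and \ref{prop:rec} apply to it. For a.e.\ $t$ and all $Z\in\mathcal Z$,
\[
\tfrac14e^{-\lambda t}\E\|X_t-Y_t\|^2\le\tfrac12e^{-\lambda t}\E\bigl[\|X_t-Z_t\|^2+\|Y_t-Z_t\|^2\bigr]\le\Dcal_t(M,Z).
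\]
Taking the infimum over $Z$ gives $X=Y$.

Now let $X=X^x$. By weak convergence and \eqref{eq:limit},
\[
\lim_\Ucal\E\|X^\eps_t-X_t\|^2\le\lim_\Ucal\E\|X^\eps_t-Z_t\|^2\le e^{\lambda t}\Dcal_t(X,Z)
\]
for every test process $Z$. By Proposition \ref{prop:rec} the left side vanishes. By uniqueness and time-continuity, $X_t$ does not depend on $\Ucal$. Hence the whole family converges.
\end{proof}

\section{Sharpness of the conditions}\label{sec:sharp}

Let $d\ge2$ and $\Sigma=\{\xi\in\T^d:\xi_1\in\{0,\frac12\}\}$. In this section we assume:
\begin{itemize}
\item[(T)] (D) holds, $b_1=e_2$, and every $b_i$ is tangent to $\Sigma$.
\end{itemize}
The simplest case is $N=1$. One can also arrange that $\Ncal_b=\Sigma$. To do so, take the fields $e_2,\dots,e_d$ together with $\partial_2f\,e_1-\partial_1f\,e_2$ for $f=\sin2\pi\xi_1\sin2\pi\xi_2$ and for $f=\sin2\pi\xi_1\cos2\pi\xi_2$.

Let $x=1$ on $\{0<\xi_1<\frac12\}$ and $x=-1$ elsewhere. Note that $\|x\|=1$.

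\begin{thm}\label{thm:sharp}
Assume (T). In each of the following cases, \eqref{eq:ito} has infinitely many time-continuous SVI-solutions with initial datum $x$.
\begin{enumerate}
\item[(a)] The function $\psi$ is any function satisfying (N). The function $\mu:(0,\infty)\to(0,\infty)$ is any nondecreasing function with $\mu(r)/r\to\infty$ as $r\to0$. The field $a$ is a suitable one, depending only on $\mu$, which is smooth outside $\Sigma$ and satisfies $|a(\xi)-a(\xi')|\le\mu(|\xi-\xi'|)$.
\item[(b)] We have $\psi=|\cdot|$ and $a=wI$ for a suitable measurable $w:\T^d\to\{1,2\}$.
\end{enumerate}
\end{thm}

Part (a) shows that (L) cannot be weakened to any other modulus of continuity, and that (E) cannot be dropped from (U). Part (b) shows that the last clause of (U) cannot be dropped. In both cases we exhibit an explicit solution which is not the viscous limit $X^x$.

\subsection{A necessary condition for uniqueness}

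\begin{lem}\label{lem:gap}
Assume (T), and let $\psi$ be even. Suppose that $m:=\Psi(x)<\infty$ and that $m\,(x,v)\le\Psi(v)$ for all $v\in H$. Then $u_t=(1-mt)^+x$ is a time-continuous SVI-solution. Put $\sigma=\frac1T\int_0^T(1-mt)^+dt>0$. If $u=X^x$, then there are $v_n\in S$ with
\begin{equation}\label{eq:nogap}
v_n\to\sigma x\text{ in }H,\qquad\partial_2v_n\to0\text{ in }H,\qquad\limsup_n\Psi(v_n)\le\sigma m.
\end{equation}
\end{lem}

\begin{proof}
The hypothesis and convexity give $\Psi(sx)=sm$ for $s\in[0,1]$. So $\eta:=-\dot u$ satisfies $(\eta,u)=\Psi(u)$ and $(\eta,v)\le\Psi(v)$ for all $v$.

Let $x_n$ be the mollification of $x$ at scale $1/n$ in the variable $\xi_1$. By tangency, $Bx_n$ is uniformly bounded, and it is supported within distance $1/n$ of $\Sigma$. Thus $\|Bx_n\|\to0$. For a test process $Z$ we have $\langle AZ-B^*R,x_n\rangle=-(\frac12BZ+R,Bx_n)$. Letting $n\to\infty$, we get
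\[
\E(x,Z_t)=\E(x,Z_0)+\E\int_0^t(x,F)\,ds.
\]
Combined with \eqref{eq:I} for $Z$, this gives
\[
\E\|u_t-Z_t\|^2\le\E\|x-Z_0\|^2+\E\int_0^t\bigl[\|R\|^2-2(\eta+F,u-Z)\bigr]\,ds\le\Dcal_t(u,Z).
\]

Suppose now that $u=X^x$. By \eqref{eq:energy},
\[
2\lim_\Ucal\E\int_0^T\Psi_\eps(X^\eps)\,dt\le1-\|u_T\|^2=2\sigma mT.
\]
The mean $y=\E X^\eps$ solves $\dot y=(\frac12L^b+\eps\Delta)y-\E\eta^\eps$. Since $\Psi_\eps$ is even and convex,
\[
-\E\langle\eta^\eps,y\rangle\le\E\langle\eta^\eps,X^\eps\rangle+\Psi_\eps(y)-\E\Psi_\eps(X^\eps)\le\E\langle\eta^\eps,X^\eps\rangle.
\]
Testing the equation for $y$ with $y$ and using \eqref{eq:energy}, we obtain $\int_0^T\|\partial_2y\|^2\,dt\le\int_0^T\|By\|^2\,dt\le2$.

Put $v^\eps=\frac1T\E\int_0^Tp_\eps(X^\eps)\,dt\in S$. By \eqref{eq:equi}, $\partial_2v^\eps$ is bounded in $H$. Along $\Ucal$ we therefore have $v^\eps\rightharpoonup\sigma x$ and $\partial_2v^\eps\rightharpoonup0$. Jensen's inequality gives $\lim_\Ucal\Psi(v^\eps)\le\sigma m$. So $(\sigma x,0)$ lies in the weak closure of the convex set
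\[
\{(v,\partial_2v):v\in S,\ \Psi(v)\le\sigma m+1/n\},
\]
and hence in its strong closure. This is \eqref{eq:nogap}.
\end{proof}

The time-continuous SVI-solutions form a convex set. To prove Theorem \ref{thm:sharp} it is thus enough to check the hypotheses of Lemma \ref{lem:gap} and to show that \eqref{eq:nogap} is impossible. The coefficients below depend only on $(\xi_1,\xi_2)$. We define them for $0\le\xi_1<\frac12$ and extend them with period $\frac12$ in $\xi_1$.

\subsection{Proof of Theorem \ref{thm:sharp}(a)}
Let $\Gamma_s$ be the flow of $\dot y=\sin2\pi y$ on $\T$. For $y\ne\frac12$ we have $\Gamma_{-s}(y)\to0$ as $s\to\infty$. For $k\ge1$ choose a smooth $h_k:\T\to[0,1]$ with $h_k(0)=1$, and then $s_k>0$, such that
\[
\|h_k\|_{L^2(\T)}\le2^{-k},\qquad\|1-h_k\circ\Gamma_{-s_k}\|_{L^2(\T)}\le2^{-k}.
\]
Let $I_k=(2^{-k-1},2^{-k})$. Let $\chi_k\ge0$ be smooth, supported in the middle third of $I_k$, with integral $1$. For a positive integer $n_k$ put
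\[
\beta_k(\xi)=\frac{s_k}{n_k}\,\chi_k(\xi_1)\sin(2\pi n_k\xi_2).
\]
The Lipschitz constant of $\beta_k$ is bounded independently of $n_k$, while $\|\beta_k\|_\infty=O(1/n_k)$. Since $\mu(r)/r\to\infty$, we can fix $n_k$ so large that $|\beta_k|\le2^{-k}$ and $|\beta_k(\xi)-\beta_k(\xi')|\le2^{-k}\mu(|\xi-\xi'|)$. Let $\beta=\sum_k\beta_k$, and define $a$ by
\[
a\nabla v=(\partial_1v+\beta\,\partial_2v)\,e_1.
\]
This field has the stated regularity.

We claim that $\Psi(x)=0$. Define a Lipschitz function $y_k$ on $\{0\le\xi_1\le\frac12\}$ as follows. It is $0$ to the left of $I_k$ and $1$ to the right of $I_k$. On the middle third of $I_k$ it is
\[
y_k(\xi)=h_k\bigl(\Gamma_{-s(\xi_1)}(n_k\xi_2)\bigr),\qquad s(\xi_1)=s_k\int_0^{\xi_1}\chi_k.
\]
On the two outer thirds it is affine in $\xi_1$. On the middle third we have $\partial_1y_k+\beta\partial_2y_k=0$, and on the outer thirds $\beta=0$. Therefore
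\[
\int_{\{0<\xi_1<1/2\}}|a\nabla y_k|^2\,d\xi\le2\cdot\frac3{|I_k|}\cdot4^{-k}=12\cdot2^{-k}.
\]
Extend $2y_k-1$ to a function $x_k\in S$ by $x_k(\xi+e_1/2)=-x_k(\xi)$. Then $x_k\to x$ and $a\nabla x_k\to0$ in $L^2$, which proves the claim. So Lemma \ref{lem:gap} applies with $m=0$ and $\sigma=1$.

If $u_j\to v$ in $H$ with $u_j,v\in S$, then $a\nabla u_j\to a\nabla v$ as distributions on $\T^d\setminus\Sigma$. Hence $\|a\nabla v\|_{L^1}\le\liminf_j\|a\nabla u_j\|_{L^1}$. With Jensen's inequality this gives
\[
\Psi(v)\ge\vartheta(\|a\nabla v\|_{L^1}),\qquad v\in S.
\]
By (N) we have $\vartheta(r)>0$ for $r>0$. So \eqref{eq:nogap} would imply
\[
\|\partial_1v_n\|_{L^1}\le\|a\nabla v_n\|_{L^1}+\|\partial_2v_n\|\to0,
\]
and thus $\partial_1x=0$. This is false.\qed

\subsection{Proof of Theorem \ref{thm:sharp}(b)}
For $k\ge1$ let $f_k(\xi_2)=4^{-k}(1+\dist(\xi_2,\Z))$. Let $U_k$ be the union of the layer $\{0<\xi_1-f_k(\xi_2)<64^{-k}\}$ and its translate by $e_1/2$. These sets are disjoint. Put $w=1$ on $\bigcup_kU_k$ and $w=2$ elsewhere. Outside a closed null set $w$ is locally constant. By lower semicontinuity of the total variation on open sets, $\Psi=\tilde\Psi$ on $S$.

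Consider the function which changes linearly in $\xi_1$ from $-1$ to $1$ across the first layer of $U_k$, changes back across the second, and is locally constant elsewhere. These functions tend to $x$, and their energy is $4\sqrt{1+16^{-k}}$. So $\Psi(x)\le4$. Let $z(\xi_1)=1-4\dist(\xi_1,\Z)$. Then $|z|\le1$ and $z'=-4x$, so that
\[
4(x,v)=\int z\,\partial_1v\,d\xi\le\tilde\Psi(v),\qquad v\in S.
\]
It follows that $4(x,v)\le\Psi(v)$ on $H$, and Lemma \ref{lem:gap} applies with $m=4$. As $\Psi$ is positively homogeneous, it suffices to prove that
\begin{equation}\label{eq:eight}
v_n\in S,\quad v_n\to x,\quad\partial_2v_n\to0\text{ in }H\qquad\Longrightarrow\qquad\liminf_n\tilde\Psi(v_n)\ge8.
\end{equation}

Put $h=\sum_k1_{U_k}/f_k'$. Then $\|h\|^2=\sum_k2\cdot16^k\,64^{-k}<\infty$. On the open set $\{\xi_2\ne0,\frac12\}$ each $f_k'$ is locally constant and $\partial_21_{U_k}=-f_k'\,\partial_11_{U_k}$. Hence $\partial_1w=\partial_2h$ there, in the sense of distributions. Let $\varphi=z(\xi_1)\rho(\xi_2)$, where $\rho\in C_c^\infty(\T\setminus\{0,\frac12\})$ and $0\le\rho\le1$. Testing with $\varphi v$ gives
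\[
\int w\varphi\,\partial_1v\,d\xi=(h\varphi,\partial_2v)-(w\,\partial_1\varphi-h\,\partial_2\varphi,v),\qquad v\in S.
\]
So, along any sequence as in \eqref{eq:eight}, the left side converges to a limit which does not depend on the sequence. To compute it, take functions of $\xi_1$ alone which interpolate linearly between $\pm1$ on $(-\frac1n,0)$ and on $(\frac12-\frac1n,\frac12)$. For large $n$ we have $w=2$ there, and the limit is $8\int\rho$. Since $\int w\varphi\,\partial_1v\,d\xi\le\tilde\Psi(v)$, letting $\rho\uparrow1$ proves \eqref{eq:eight}.\qed

\appendix

\section{Existence of approximating solutions}\label{app:var}

The following is a special case of \cite[Theorems 4.2.4 and 4.2.5]{PR}.

\begin{thm}\label{thm:var}
Let $V\subset E\subset V^*$ be a Gelfand triple of separable Hilbert spaces, and let $Y_0\in L^2(\Omega,\Fcal_0;E)$ and $f\in\LL(V^*)$.
\begin{enumerate}
\item[(i)] Let $\mathcal A:V\to V^*$ be Lipschitz and let $\mathcal B:V\to E^{\oplus N}$ be bounded and linear. Suppose that, for some $\kappa>0$ and all $u,v\in V$,
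\[
2\langle\mathcal Au-\mathcal Av,u-v\rangle+\|\mathcal B(u-v)\|_E^2\le C\|u-v\|_E^2-\kappa\|u-v\|_V^2.
\]
Then $dY=(\mathcal AY+f)\,dt+\mathcal BY\,dW$ has a unique solution $Y\in\LL(V)$ starting from $Y_0$.
\item[(ii)] Suppose that $Y\in\LL(V)$ starts from $Y_0$ and satisfies $dY=f\,dt+G\,dW$ with $G\in\LL(E^{\oplus N})$. Then $Y$ has a version with continuous paths in $E$, and
\[
\E\|Y_t\|_E^2=\E\|Y_0\|_E^2+\E\int_0^t\bigl[2\langle f,Y\rangle+\|G\|_E^2\bigr]\,ds.
\]
\end{enumerate}
\end{thm}

\section{Remaining proofs}\label{app:U}

\begin{proof}[Proof of Proposition \ref{prop:AP} under (U)]
Take $g=I$. Then $J_\delta$ is convolution with a probability density $k_\delta$, and $k_\delta$ concentrates at $0$ as $\delta\to0$. By (E), the boundedness of $a$ and the doubling condition, we have $\psi(a(\xi)\zeta)\le C\psi(a(\xi')\zeta)$ for a.e.\ $\xi,\xi'$ and all $\zeta$. For $u\in W^{1,1}\cap H$ and $0<\theta\le1$, Jensen's inequality gives
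\begin{equation}\label{eq:conv}
\psi(\theta a\nabla J_\delta u)(\xi)\le\int k_\delta(\xi-\xi')\,\psi(\theta a(\xi)\nabla u(\xi'))\,d\xi'\le C\,J_\delta[\psi(a\nabla u)](\xi).
\end{equation}

Suppose first that $a$ is continuous, and let $\theta<1$. By (E) there is $r>0$ such that $\theta|a(\xi)\zeta|\le|a(\xi')\zeta|$ whenever $|\xi-\xi'|<r$. The first inequality in \eqref{eq:conv} then gives
\[
\Psi(\theta J_\delta u)\le\Bigl(1+C\int_{|\xi|\ge r}k_\delta\,d\xi\Bigr)\tilde\Psi(u),\qquad u\in S.
\]
By lower semicontinuity this extends to all $u\in H$, with $\Psi(u)$ on the right. This implies \eqref{eq:AP}.

Suppose next that $\vartheta$ is superlinear, and let $\Psi(u)<\infty$. Choose $u_n\to u$ in $H$ with $\tilde\Psi(u_n)\to\Psi(u)$. The gradients $\nabla u_n$ are uniformly integrable, so they converge weakly in $L^1$. Hence $u\in W^{1,1}$ and $\int\psi(a\nabla u)\,d\xi\le\Psi(u)$. In \eqref{eq:conv} the left side converges in measure to $\psi(\theta a\nabla u)$, and the right side converges in $L^1$. By Vitali's theorem,
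\[
\limsup_{\delta\to0}\Psi(\theta J_\delta u)\le\Psi(u).
\]
Also $\Psi(\theta J_\delta u)\le C\Psi(u)$ by \eqref{eq:conv}. Now \eqref{eq:AP} follows from the reverse Fatou lemma.
\end{proof}

\end{document}
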